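\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\sC}{{\mathcal C}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\sU}{{\mathcal U}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\DeclareMathOperator{\tr}{tr}

\title[Flatness of isotrivial VMRT-structures]{A short proof of local flatness for isotrivial VMRT-structures of complete intersection type}
\author{Claude}
\date{Autonomous unpublished manuscript}

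\begin{document}

\begin{abstract}
Fu and Hwang proved that an isotrivial VMRT-structure is locally flat if its fiber belongs to one of three classes of smooth complete intersections. We give a short proof which treats the three classes together and removes their restrictions on the multi-degree. The main step is to take the exterior derivative of one explicit differential form with quadratic coefficients.
\end{abstract}

\maketitle

\section{Introduction}

All manifolds, maps and tensors in this paper are holomorphic, and varieties are irreducible. A family $\sK$ of minimal rational curves on a uniruled projective manifold $X$ singles out a set of directions $\sC_x \subset \BP T_x(X)$ at a general point $x$, the variety of minimal rational tangents (VMRT). The closure $\sC \subset \BP T(X)$ of the union of these sets is the {\em VMRT-structure} of $\sK$. One would like to know how far the projective geometry of $\sC_x$ determines the local differential geometry of $\sC$.

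\begin{definition}\label{d.flat}
Let $V$ be a vector space of dimension $\dim X$ and let $Z \subset \BP V$ be a smooth projective variety. The structure $\sC$ is
\begin{itemize}
\item[(1)] {\em $Z$-isotrivial} if for general $x$ some linear isomorphism $T_x(X) \to V$ carries $\sC_x$ onto $Z$;
\item[(2)] {\em locally flat} if, moreover, on some nonempty open subset $M \subset X$ these isomorphisms can be taken to be the differentials of a chart $M \to V$.
\end{itemize}
\end{definition}

\begin{question}\label{q.flat}
For which nondegenerate $Z \subset \BP V$ is every $Z$-isotrivial VMRT-structure locally flat?
\end{question}

Some condition on $Z$ is needed, as the examples in Section 8 of \cite{FH} show. For hypersurfaces the following is known.

\begin{example}\label{e.quadric}
Quadric hypersurfaces have this property, by a theorem of Mok \cite{Mok}.
\end{example}

\begin{example}\label{e.hypersurface}
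So do smooth hypersurfaces of degree $\geq 3$ and dimension $\geq 2$, by work of Hwang \cite{Hw10, Hw13}. For smooth plane curves of degree $\geq 3$, see Theorem 1.4 of the recent preprint \cite{NG}.
\end{example}

In higher codimension, Fu and Hwang proved the next result. See \cite{Li} for subsequent work on the Fano manifolds concerned.

\begin{theorem}[\cite{FH}, Theorem 1.7]\label{t.FH}
Every $Z$-isotrivial VMRT-structure is locally flat when $Z \subset \BP V$ is a smooth nondegenerate complete intersection of one of the following kinds:
\begin{itemize}
\item[(i)] a curve whose multi-degree is not $[3]$, $[4]$, $[2,2]$, $[2,3]$ or $[2,2,2]$;
\item[(ii)] a variety covered by lines whose multi-degree is not $[2]$, $[3]$ or $[2,2]$;
\item[(iii)] a variety of multi-degree $[m_1, \ldots, m_c]$ with $m_1 \geq 3$ and $m_1+2 \leq m_2 \leq \cdots \leq m_c$, lying on a smooth hypersurface of degree $m_1$.
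\end{itemize}
\end{theorem}

Our purpose is to give a simpler proof. It yields the following statement, which contains Theorem \ref{t.FH}.

\begin{theorem}\label{t.main}
Let $Z \subset \BP V$ be a smooth nondegenerate complete intersection of positive dimension, other than a quadric hypersurface of dimension $\geq 2$. Then every $Z$-isotrivial VMRT-structure on a uniruled projective manifold is locally flat.
\end{theorem}

The omitted quadrics fall under Example \ref{e.quadric}. Thus no restriction on the multi-degree is necessary, as Fu and Hwang expected. The case $Z = \BP V$ is trivial and is left aside from now on. Except for the plane conic, Theorem \ref{t.main} will be deduced from a result on bilinear maps. Write $\widehat Z \subset V$ for the affine cone of $Z$.

\begin{theorem}\label{t.bilinear}
Let $Z \subsetneq \BP V$ be a smooth nondegenerate complete intersection of positive dimension, other than a quadric hypersurface. Let $\tau: V \times V \to V$ be a bilinear map such that
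\begin{equation}\label{e.preserve}
\tau(u,v) \in T_u(\widehat Z) \quad \text{whenever } 0 \neq u \in \widehat Z \text{ and } v \in T_u(\widehat Z).
\end{equation}
Then the skew-symmetric part of $\tau$ is $(u,v) \mapsto \ell(u)v - \ell(v)u$ for some $\ell \in V^{\vee}$.
\end{theorem}

For skew-symmetric $\tau$, this is the equality $\Xi_Z = \Xi_V$ whose proof, in the three cases above, takes up most of \cite{FH}. There one first embeds $\Xi_Z$ in $H^0(Z, T_Z \otimes \Omega_Z(1))$ by proving that two successive kernels vanish. Each of the three cases then has its own argument. Case (ii) uses the lines on $Z$, and case (iii) uses Bott's formula and vanishing theorems of Br\"uckmann and Rackwitz for tensor bundles.

We argue instead at points {\em outside} the cone. If an $n$-form with quadratic coefficients vanishes on $\widehat Z$, where $n = \dim Z$, then it is closed on every level set of the equations of $\widehat Z$ (Lemma \ref{l.closed}). Applied to a form built from $\tau$, this gives an identity on all of $V$, and Theorem \ref{t.bilinear} follows by differentiating that identity in the directions normal to $\widehat Z$. The only cohomology needed is that of the line bundles $\sO_Z(k)$.

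Section \ref{s.frame} contains the reduction to Theorem \ref{t.bilinear}. As in \cite{FH}, the method is that of Hwang \cite{Hw10}, but a normalization of traces replaces the hypothesis $H^0(Z,T_Z(1))=0$ used in both papers. Theorem \ref{t.bilinear} is proved in Sections \ref{s.forms} and \ref{s.proof}. The plane conic, which is allowed in Theorem \ref{t.FH} (i), is referred to Mok's theorem in \cite{FH}. For completeness we recall its proof in Section \ref{s.conic}.

\section{Frames and characteristic connections}\label{s.frame}

\begin{notation}\label{n.Z}
Let $Z \subsetneq \BP V$ be a smooth nondegenerate complete intersection of dimension $n \geq 1$ and codimension $c$. Its ideal is generated by forms $f_1, \ldots, f_c$ of degrees $m_i \geq 2$. Put $U = \widehat Z \setminus \{0\}$ and, for {\em every} $u \in V$,
$$T_u = \{ v \in V : (df_1)_u(v) = \cdots = (df_c)_u(v) = 0 \}.$$
For $u \in U$ this is the tangent space of $U$; it has dimension $n+1$ and contains $u$. We write $\partial_v$ for the derivative in the direction $v$.
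\end{notation}

In the Zariski topology $H^i(U,\sO_U) = \bigoplus_k H^i(Z,\sO_Z(k))$, so that (\cite{Ha}, Exercise III.5.5)
\begin{equation}\label{e.acm}
H^0(U,\sO_U) = \C[V]/(f_1, \ldots, f_c), \qquad H^i(U,\sO_U) = 0 \ \text{ for } 0<i<n.
\end{equation}
In particular, a holomorphic function on $U$ which is homogeneous of degree $k$, being a section of $\sO_Z(k)$, is the restriction of a form of degree $k$.

\begin{definition}\label{d.char}
A {\em smooth cone structure} on a manifold $M$ is a closed submanifold $\sC \subset \BP T(M)$ whose projection $\varpi: \sC \to M$ is a submersion with connected fibers. For $\alpha \in \sC_x$, let $\sP_\alpha \subset T_\alpha(\sC)$ be the inverse image under $d\varpi$ of the affine tangent space of $\sC_x$ at $\alpha$. A {\em characteristic connection} is a line subbundle $\sF \subset T(\sC)$ such that $d\varpi(\sF_\alpha)$ is the line $\alpha$ for each $\alpha \in \sC$, and $[\sF, \sP] \subset \sP$.
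\end{definition}

Outside Section \ref{s.conic}, rational curves enter only through the following general result of Hwang and Mok.

\begin{proposition}[\cite{HM04}, Proposition 8; \cite{Hw10}, Proposition 6.1]\label{p.HM}
If the general fiber of a VMRT-structure on $X$ is smooth and irreducible, then its restriction to some nonempty open subset $M \subset X$ is a smooth cone structure with a characteristic connection.
\end{proposition}

Let $\sC$ be a $Z$-isotrivial smooth cone structure on $M$. After shrinking $M$, there is a trivialization $T(M) \cong M \times V$ under which $\sC = M \times Z$, because the map from ${\rm GL}(V)$ onto the orbit of $Z$ in the Hilbert scheme has local sections. Each $v \in V$ then defines a vector field $D_v$ on $M$. At each $x \in M$, the formula
$$[D_v, D_w]_x = (D_{\sigma_x(v,w)})_x$$
defines a skew-symmetric bilinear map $\sigma_x : V \times V \to V$.

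\begin{proposition}\label{p.tau}
If $\sC$ has a characteristic connection $\sF$, then each $\sigma_x$ is the skew-symmetric part of a bilinear map satisfying \eqref{e.preserve}.
\end{proposition}

\begin{proof}
The inverse images $\widehat\sF \subset \widehat\sP$ of the distributions $\sF \subset \sP$ under $M \times U \to M \times Z$ again satisfy $[\widehat\sF, \widehat\sP] \subset \widehat\sP$. Identify the tangent space of $M \times U$ at $(x,u)$ with $V \oplus T_u$. Then $\widehat\sP = T_u \oplus T_u$, while $\widehat\sF$ is spanned by $(0,u)$ and a vector $(u,\psi)$. Since $\widehat\sF$ is invariant under scaling of $u$, we can choose $\psi = \psi(x,u)$, locally over $M \times Z$, to be holomorphic and homogeneous of degree $2$ in $u$. It is unique up to adding $hu$, where $h$ is a function homogeneous of degree $1$.

Let $v = v(u)$ be a local vector field on $U$. The first component of the bracket $[(u,\psi),(v,0)]$ is $\sigma_x(u,v) + \partial_\psi v$, so this vector lies in $T_u$. Now fix $x$. The vector $\partial_\psi v - \partial_v \psi$ also lies in $T_u$, as it is the bracket of two vector fields on $U$. Hence
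\begin{equation}\label{e.endo}
v \longmapsto \sigma_x(u,v) + \partial_v \psi
\end{equation}
is an endomorphism of $T_u$. Its trace is homogeneous of degree $1$ in $u$.

Adding $hu$ to $\psi$ changes \eqref{e.endo} by $v \mapsto hv + (\partial_v h)u$, whose trace is $(n+1)h + \partial_u h = (n+2)h$. So exactly one local choice of $\psi$ makes \eqref{e.endo} traceless. These choices glue to a holomorphic map $\psi: U \to V$, homogeneous of degree $2$. By \eqref{e.acm}, $\psi(u) = B(u,u)$ for a symmetric bilinear map $B: V \times V \to V$. Then $\partial_v \psi = 2B(u,v)$ for $v \in T_u$, and $\tau = \sigma_x + 2B$ satisfies \eqref{e.preserve}.
\end{proof}

The remaining step of the reduction is the argument of \cite{Hw10}, Theorem 3.4.

\begin{proof}[Proof of Theorem \ref{t.main} when $Z$ is not a plane conic]
Propositions \ref{p.HM} and \ref{p.tau} and Theorem \ref{t.bilinear} give $\sigma_x(v,w) = \ell_x(v)w - \ell_x(w)v$ for all $x \in M$. Taking the trace in $w$ shows that $\ell_x$ is holomorphic in $x$. Let $\theta$ be the $V$-valued $1$-form on $M$ with $\theta(D_v) = v$, and let $\lambda$ be the $1$-form $\ell \circ \theta$. Then
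$$d\theta = -\lambda \wedge \theta.$$
Differentiating, we get $d\lambda \wedge \theta = 0$, and so $d\lambda = 0$ because $\dim M \geq 3$. Write $\lambda = dg$ locally. Then $e^g\theta$ is closed, so it is locally the differential of a chart with values in $V$. This differential carries each $\sC_x$ onto $Z$.
\end{proof}

\section{Differential forms on the affine cone}\label{s.forms}

The first two lemmas are well known, and we include their proofs. The first is a version of the de Rham lemma of Greuel \cite{Gr} and Saito \cite{Sa}. The second expresses the finiteness of the group of projective automorphisms of $Z$ (see \cite{Be}). To restrict a form to $U$ means to pull it back by the inclusion $U \subset V$.

\begin{lemma}\label{l.deRham}
{\rm (a)} For $p \leq n$, a polynomial $p$-form on $V$ whose restriction to $U$ is zero can be written as $\sum_i (f_i \alpha_i + df_i \wedge \beta_i)$ with polynomial forms $\alpha_i, \beta_i$.

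{\rm (b)} For $p \leq n-1$, every regular $p$-form on $U$ is the restriction of a polynomial form on $V$.
\end{lemma}

\begin{proof}
The $df_i$ trivialize the conormal bundle of $U$. So we have the Koszul resolution $0 \to E_p \to \cdots \to E_0 \to \Omega^p_U \to 0$ by the trivial bundles
$$E_j = {\rm Sym}^j \C^c \otimes \wedge^{p-j} V^\vee \otimes \sO_U,$$
where $E_1 \to E_0$ is $(\beta_i) \mapsto \sum df_i \wedge \beta_i$. Let $B_j$ be the image of $E_j$ in $E_{j-1}$, with $B_j=0$ for $j>p$. If $p-j+1<n$, then \eqref{e.acm} and the sequences $0 \to B_{k+1} \to E_k \to B_k \to 0$ give
$$H^1(U,B_j) \hookrightarrow H^2(U,B_{j+1}) \hookrightarrow \cdots \hookrightarrow H^{p-j+2}(U,B_{p+1}) = 0.$$
For $j=2$ this shows that $H^0(E_1) \to H^0(B_1)$ is onto when $p \leq n$. For $j=1$ it shows that $H^0(E_0) \to H^0(\Omega_U^p)$ is onto when $p \leq n-1$. By the first part of \eqref{e.acm}, these are (a) and (b).
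\end{proof}

\begin{lemma}\label{l.aut}
Suppose that $Z$ is not a quadric hypersurface. If $A \in {\rm End}(V)$ and $Au \in T_u$ for all $u \in U$, then $A$ is a scalar.
\end{lemma}

\begin{proof}
It is enough to show that $u \wedge Au = 0$ on $U$. For then the irreducible variety $U$, which spans $V$, lies in one eigenspace of $A$. If $n=1$, then $Z$ has positive genus, and the claim holds because a connected linear algebraic group can only act trivially on such a curve.

Let $n \geq 2$. Dividing a constant volume form on $V$ by $df_1 \wedge \cdots \wedge df_c$ gives a nowhere zero $(n+1)$-form $\nu$ on $U$. Its weight under scaling is $n+1-\sum(m_i-1) \leq n-1$. The $(n-1)$-form $\alpha = \nu(u,Au,\ldots)$ has the same weight. By Lemma \ref{l.deRham} (b) it is the restriction of a polynomial form of that weight, which must have constant coefficients. Cartan's formula for the Euler field $u$ now gives $(n-1)\alpha = d\iota_u\alpha + \iota_u d\alpha = 0$. Hence $u \wedge Au = 0$.
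\end{proof}

The next observation is what lets us leave the cone.

\begin{lemma}\label{l.closed}
Let $\varphi$ be an $n$-form on $V$ whose coefficients are quadratic forms and whose restriction to $U$ is zero. Then $(d\varphi)_u$ vanishes on $T_u$ for every $u \in V$.
\end{lemma}

\begin{proof}
Write $\varphi = \sum (f_i\alpha_i + df_i \wedge \beta_i)$ by Lemma \ref{l.deRham} (a), and keep only the terms with quadratic coefficients. Since $m_i \geq 2$, each $\alpha_i$ then has constant coefficients. Thus $d\varphi = \sum df_i \wedge (\alpha_i - d\beta_i)$.
\end{proof}

\section{Proof of Theorem \ref{t.bilinear}}\label{s.proof}

\begin{notation}
An endomorphism $A$ of $V$ acts on the exterior algebra of $V$ as a derivation:
$$A \cdot (v_0 \wedge \cdots \wedge v_p) = \sum_k v_0 \wedge \cdots \wedge Av_k \wedge \cdots \wedge v_p.$$
For a bilinear map $\tau$, put $\tau_u = \tau(u,\cdot)$. If $\tau$ satisfies \eqref{e.preserve}, the function $u \mapsto \tr(\tau_u|_{T_u})$ on $U$ is a linear form by \eqref{e.acm}. We call it the {\em trace} of $\tau$. For $a,b \in V^\vee$, the map $(u,v) \mapsto a(u)v + b(v)u$ satisfies \eqref{e.preserve} and has trace $(n+1)a+b$.
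\end{notation}

\begin{lemma}\label{l.key}
Suppose that $\tau$ satisfies \eqref{e.preserve} and has trace zero. Put $\rho(u,v) = (n+1)\tau(u,v) + \tau(v,u)$. Then for every $u \in V$ and every $\gamma = v_0 \wedge \cdots \wedge v_n$ with $v_0, \ldots, v_n \in T_u$,
$$\rho_u \cdot (u \wedge \gamma) = \rho(u,u) \wedge \gamma.$$
\end{lemma}

\begin{proof}
Consider the $n$-form on $V$, with values in $\wedge^{n+1}V$, given by
$$\varphi_u(w_1, \ldots, w_n) = \tau_u \cdot (u \wedge w_1 \wedge \cdots \wedge w_n).$$
Its coefficients are quadratic in $u$. Its restriction to $U$ is zero, because for $u \in U$ we have $u \in T_u$, and $\tau_u$ acts on $\wedge^{n+1}T_u$ by its trace. So Lemma \ref{l.closed} applies to each component of $\varphi$. Writing $\gamma_k$ for the product $\gamma$ with $v_k$ omitted, we obtain
\begin{align*}
0 = (d\varphi)_u(v_0, \ldots, v_n)
&= \sum_k (-1)^k \big( \tau_u \cdot (v_k \wedge \gamma_k) + \tau_{v_k} \cdot (u \wedge \gamma_k) \big) \\
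&= (n+1)\,\tau_u \cdot \gamma + \sum_k (-1)^k \big( \tau(v_k,u) \wedge \gamma_k + u \wedge (\tau_{v_k} \cdot \gamma_k) \big) \\
&= \rho_u \cdot \gamma + u \wedge \sum_k (-1)^k \tau_{v_k} \cdot \gamma_k.
\end{align*}
Hence $u \wedge (\rho_u \cdot \gamma) = 0$. By the Leibniz rule this is the assertion.
\end{proof}

We can now prove Theorem \ref{t.bilinear}. Let $\sigma(u,v) = \frac12(\tau(u,v) - \tau(v,u))$.

Suppose first that $c=1$. For $u \in U$, the map $\tau_u$ acts on the line $V/T_u$ by a scalar $a(u)$, and $a$ is a linear form by \eqref{e.acm}. For fixed $v \in V$, Lemma \ref{l.aut} applies to $u \mapsto \tau(u,v) - a(u)v$. Thus $\tau(u,v) = a(u)v + b(v)u$ with $b \in V^\vee$, and we may take $\ell = (a-b)/2$.

Suppose now that $c \geq 2$. On a neighborhood in $V$ of an arbitrary point of $U$, choose a holomorphic frame $v_0, \ldots, v_n, e_1, \ldots, e_c$ with $df_j(v_k) = 0$ and $df_j(e_i) = \delta_{ij}$. Put $\gamma = v_0 \wedge \cdots \wedge v_n$. Euler's identity says that $u - \sum m_i f_i(u) e_i \in T_u$, so that $u \wedge \gamma = \sum m_i f_i(u)\, e_i \wedge \gamma$. For any map $\tau$ of trace zero satisfying \eqref{e.preserve}, Lemma \ref{l.key} therefore reads
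\begin{equation}\label{e.key}
\sum_{i=1}^c m_i f_i(u)\; \rho_u \cdot (e_i \wedge \gamma) = \rho(u,u) \wedge \gamma
\end{equation}
on the whole neighborhood. We use this twice, together with the following remark. If $\sum f_i g_i = 0$ on the neighborhood for holomorphic vector-valued functions $g_i$, then each $g_i$ vanishes on $U$, as one sees by differentiating in the direction $e_i$.

\medskip
{\em Step 1: $\sigma$ satisfies \eqref{e.preserve}.} Subtracting from $\tau$ a symmetric map $a(u)v + a(v)u$ does not change $\sigma$, so we may assume that $\tau$ has trace zero. Wedging \eqref{e.key} with $v_k$ kills the right-hand side. By the remark, $v_k \wedge (\rho_u \cdot (e_i \wedge \gamma)) = 0$ on $U$. Applying the derivation $\rho_u$ to $v_k \wedge e_i \wedge \gamma = 0$, we deduce that $\rho(u,v_k) \wedge e_i \wedge \gamma = 0$ on $U$. Thus for $u \in U$,
$$\rho(u,v_k) \in (T_u + \C e_1) \cap (T_u + \C e_2) = T_u.$$
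So $\rho$ satisfies \eqref{e.preserve}, and hence so does $2\sigma = (n+2)\tau - \rho$.

\medskip
{\em Step 2: determination of $\sigma$.} Let $n\ell$ be the trace of $\sigma$, and put
$$\sigma'(u,v) = \sigma(u,v) - \ell(u)v + \ell(v)u.$$
This skew-symmetric map satisfies \eqref{e.preserve} and has trace zero. Apply \eqref{e.key} with $\sigma'$ in place of $\tau$. Then $\rho = n\sigma'$ and the right-hand side is zero. By the remark, and because $\sigma'_u \cdot \gamma = 0$ on $U$,
$$\sigma'(u,e_i) \wedge \gamma = \sigma'_u \cdot (e_i \wedge \gamma) = 0 \quad \text{on } U.$$
Together with \eqref{e.preserve}, this shows that $\sigma'(u,v) \in T_u$ for all $u \in U$ and all $v \in V$. Lemma \ref{l.aut}, applied to $u \mapsto \sigma'(u,v)$, gives $\sigma'(u,v) = b(v)u$ with $b \in V^\vee$. Since $\sigma'(u,u) = 0$, we have $b=0$. Thus $\sigma' = 0$, and Theorem \ref{t.bilinear} is proved. \qed

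\section{Proof of Theorem \ref{t.main} for the plane conic}\label{s.conic}

This case is due to Mok, and we follow his strategy: extend the conformal structure along a minimal rational curve \cite{Mok}, then show that its curvature vanishes on the curve \cite{HM97}.

Here $\dim X = 3$. Let $\pi: \sU \to \sK$ be the universal family, $\mu: \sU \to X$ the evaluation map, and $C \cong \BP^1$ a general fiber of $\pi$. By the basic deformation theory of minimal rational curves (see \cite{HM99}), $\pi$ and $\mu$ are submersions near $C$, the map $\mu|_C$ is an immersion, $\dim \sU = 4$, and
$$\mu^*T(X)|_C \cong \sO(2) \oplus \sO(1) \oplus \sO.$$
As $C$ has trivial normal bundle in $\sU$, the line bundles $\sF = \ker d\pi$ and $\sV = \ker d\mu$ have degrees $2$ and $-1$ on $C$.

The map $t = d\mu|_{\sF}$ sends the fiber of $\mu$ over $x$ to an arc in the plane $\BP T_x(X)$, which for general $x$ is an arc of the conic $\sC_x$. Let primes denote derivatives along the fibers of $\mu$. The Wronskian $t \wedge t' \wedge t''$ is a section of $\sF^{-3} \otimes \sV^{-3} \otimes \mu^* \det T(X)$, a line bundle of degree $-6+3+3 = 0$ on $C$. It is nonzero at a general point of $C$, hence at every point of $C$.

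So at each point $y$ near $C$ the arc is immersed and has no flex. It therefore has a unique osculating conic at $y$, which is smooth and depends holomorphically on $y$. This conic equals $\sC_{\mu(y)}$ for general $y$, so by continuity it is locally constant along the fibers of $\mu$. Consequently, the conformal structure with null cones $\sC_x$ extends holomorphically to a neighborhood of each point of $\mu(C)$.

Recall that the Cotton tensor of a three-dimensional conformal structure is a section of $\Omega^1 \otimes \Omega^2$, independent of the choice of a metric, and that it vanishes exactly when the structure is conformally flat (the Weyl--Schouten theorem). In our case it gives a section of $\mu^*(\Omega^1_X \otimes \Omega^2_X)|_C$. This bundle is a sum of line bundles of negative degree, so the section is zero. As $C$ is general, the Cotton tensor vanishes at general points of $X$. Hence there is a chart in which the null cones are constant, and $\sC$ is locally flat. \qed

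\end{document}
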